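\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title[The precipitating quasi-geostrophic limit]{The precipitating quasi-geostrophic limit of the primitive equations coupled to moisture dynamics with phase changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the primitive equations, and the non-hydrostatic Boussinesq equations, coupled to the warm cloud microphysics used by Klein and Majda and analyzed by Hittmeir, Klein, Li and Titi. The Rossby and Froude number $\e$ and the condensation time $\tau$ tend to zero together. For $\e^2\ll\tau\ll1$ we prove that the moisture and the balanced part of the flow converge strongly, on every finite time interval, to the solution of the precipitating quasi-geostrophic equations of Smith and Stechmann with eddy diffusion. We also prove that this limit system is globally well-posed. The data may be large and ill-prepared, the domain is horizontally periodic, and nothing is assumed about the cloud edges. Fast waves do not act on the slow flow, and their temperature oscillations vanish inside clouds. A lower bound on $\tau$ is necessary: for $\tau\ll\e^{9/2}$ we exhibit waves which produce rain where the limit system predicts none.
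\end{abstract}

\maketitle

\section{Introduction}

The theory of mid-latitude weather rests on the quasi-geostrophic approximation. For dry air this approximation has been justified, by Bourgeois and Beale \cite{BB} for balanced data, and by Embid and Majda \cite{EM}, Babin, Mahalov and Nicolaenko \cite{BMN} and Gallagher \cite{Ga} for general periodic data. In the latter case inertia-gravity waves persist in the limit, but they have no influence on the slow flow.

For cloudy air the rigorous theory of three-dimensional flows has dealt with fixed Rossby number. Building on Cao and Titi \cite{CT}, Coti Zelati et al.\ \cite{CZH} proved global solvability of the primitive equations with one moisture variable. Hittmeir, Klein, Li and Titi \cite{HKLT1,HKLT} did so for the model of Klein and Majda \cite{KM}, which has water vapor, cloud water and rain water and uses closures of Kessler type \cite{Ke}. Later developments include \cite{HKLT3,BHMZ,CDS}. Fast condensation limits were obtained for vertically truncated tropical models in \cite{MS,LT}.

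The moist counterpart of the quasi-geostrophic system is the \emph{precipitating quasi-geostrophic} (PQG) system, derived formally by Smith and Stechmann \cite{SS}. Versions with Kessler microphysics are given in \cite{WSSMZ,BHK}. In it the wind is recovered from a nonlinear elliptic equation whose coefficients jump at the unknown cloud edge. This elliptic problem was solved by Remond-Tiedrez, Smith and Stechmann \cite{RSS}. Zhang, Smith and Stechmann \cite{ZSS1,ZSS2,ZSS3} asked whether the dry theorem survives phase changes: does the slow flow obey PQG, or do phase changes couple it to the waves? Their formal and numerical studies, made for instantaneous phase changes, indicate that coupling can occur. To our knowledge there has been no rigorous derivation of PQG with phase changes, and no existence and uniqueness theorem for its time evolution.

We prove both, for the microphysics of \cite{HKLT} and in the presence of eddy diffusion. The answer to the question above turns out to depend on the condensation time.

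\subsection{Governing equations}
Let $\bv=(\bu,w)$ be the velocity, $x_h=(x,y)$ the horizontal and $z$ the upward coordinate. We write
\begin{gather*}
\bu^\perp=(-u_2,u_1),\qquad \nabla_h^\perp=(-\pa_y,\pa_x),\qquad \zeta=\nabla_h^\perp\cdot\bu,\\
\frac d{dt}=\pa_t+\bv\cdot\nabla,\qquad \D=\mu\Delta_h+\nu\pa_z^2\quad(\mu,\nu>0).
\end{gather*}
As in \cite{SS,ZSS1} we use the Boussinesq form of the equations, for anomalies from a saturated background with constant vertical gradients. In the quasi-geostrophic scaling the potential temperature and the vapor then satisfy
\[
\frac{d\theta}{dt}+\frac w\e=L(S_{cd}-S_{ev})+\D\theta,\qquad
\frac{dq_v}{dt}-\frac{Bw}\e=S_{ev}-S_{cd}+\D q_v,
\]
and the saturation mixing ratio is $q_{vs}=\alpha\theta$. Here $L,B>0$ and $\alpha\ge0$. We assume $BL<1$, which says that the background is also stable for saturated motion. Put
\[
q=\frac{L(q_v+B\theta)}{1-BL},\qquad \sigma=\frac{L(B+\alpha)}{1-BL}>0,\qquad s=q-\sigma\theta .
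\]
Then $s$ is a positive multiple of $q_v-q_{vs}$. After multiplying the cloud water $q_c$, the rain water $q_r$ and the source terms by $L$, the model becomes
\begin{align}
&\frac{d\bu}{dt}+\frac{\bu^\perp+\nabla_h\Phi}\e=\D\bu,\qquad
\delta^2\Big(\frac{dw}{dt}-\D w\Big)+\frac{\pa_z\Phi-\theta}\e=0,\qquad\nabla\cdot\bv=0,\label{eq.u}\\
&\frac{d\theta}{dt}+\frac w\e=S_{cd}-S_{ev}+\D\theta,\label{eq.th}\\
&\frac{dq}{dt}=S_{ev}-S_{cd}+\D q,\label{eq.q}\\
&\frac{dq_c}{dt}=S_{cd}-S_{ac}-S_{cr}+\D q_c,\label{eq.qc}\\
&\frac{dq_r}{dt}-V\pa_zq_r=S_{ac}+S_{cr}-S_{ev}+\D q_r.\label{eq.qr}
\end{align}
The fall speed $V\ge0$ and the aspect ratio $\delta\ge0$ are fixed. The case $\delta=0$ gives the primitive equations, and $\delta>0$ gives the Boussinesq equations.

\subsection{Explicit expressions for the source terms}
With $g^\pm=\max\{\pm g,0\}$, the closures of \cite{KM,HKLT} for condensation, evaporation, autoconversion and collection read
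\begin{equation}\label{src}
\begin{aligned}
S_{cd}&=\tau^{-1}\big(C_{cd}\,s\,q_c+C_{cn}\,s^+\big),& S_{ev}&=C_{ev}\,q_r^\beta s^-,\\
S_{ac}&=C_{ac}(q_c-q_{ac})^+,& S_{cr}&=C_{cr}\,q_cq_r .
\end{aligned}
\end{equation}
The rate constants and the threshold $q_{ac}$ are positive, and $\beta\in(0,1]$. The temperature factor in $S_{ev}$ has been replaced by its background value. The parameter $\tau\in(0,1]$ is the condensation time. We abbreviate $R=S_{ac}+S_{cr}-S_{ev}$.

\subsection{The limit system}
Introduce the total moisture, the liquid water temperature and its potential vorticity,
\begin{equation}\label{slow}
M=q+q_c+q_r,\qquad \theta_l=\theta-q_c-q_r,\qquad Q=\zeta+\pa_z\theta_l .
\end{equation}
From \eqref{eq.th}--\eqref{eq.qr} we obtain
\begin{equation}\label{eq.M}
\frac{dM}{dt}=V\pa_zq_r+\D M,\qquad \frac{d\theta_l}{dt}+\frac w\e=-V\pa_zq_r+\D\theta_l .
\end{equation}
Neither $\e^{-1}$ nor $\tau^{-1}$ occurs in the equations for $Q$, $M$ and $q_r$. Formally, the limit is in geostrophic and hydrostatic balance, and it satisfies $s\le0$, $q_c\ge0$ and $sq_c=0$. This leads to the PQG system
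\begin{align}
\pa_tQ+\bu\cdot\nabla_hQ+\pa_z\bu\cdot\nabla_h\theta_l&=\D Q-V\pa_z^2q_r,\label{P.Q}\\
\pa_tM+\bu\cdot\nabla_hM&=\D M+V\pa_zq_r,\label{P.M}\\
\pa_tq_r+\bu\cdot\nabla_hq_r&=\D q_r+V\pa_zq_r+R.\label{P.r}
\end{align}
All other quantities are recovered from $(Q,M,q_r)$ by the nonlinear inversion
\begin{equation}\label{P.inv}
\begin{gathered}
\Delta_h\Phi+\pa_z\big(\pa_z\Phi-q_r-(M-q_r-\sigma\pa_z\Phi)^+\big)=Q,\\
\bu=\nabla_h^\perp\Phi,\quad\theta=\pa_z\Phi,\quad q_c=(M-q_r-\sigma\theta)^+,\quad s=-(M-q_r-\sigma\theta)^- .
\end{gathered}
\end{equation}

Section \ref{sec.main} contains the boundary conditions and the main results. Section \ref{sec.est} gives estimates which are uniform in $\e$ and $\tau$, and Section \ref{sec.lim} carries out the limit. Well-posedness of the limit system is proved in Section \ref{sec.uni}, the behavior of the waves is studied in Section \ref{sec.waves}, and the counterexample is built in Section \ref{sec.fail}. The constants $C,c>0$ may depend on the data, the final time and the fixed parameters, but never on $\e$ or $\tau$.

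\section{Formulation of the problem and main results}\label{sec.main}

Let $\M=\M'\times(0,1)$, where $\M'$ is a flat two-dimensional torus. We impose
\begin{equation}\label{BC}
\pa_z\bu=0,\qquad w=0,\qquad\theta=q=q_c=q_r=0\qquad\text{at }z=0,1 .
\end{equation}
We write $\M_\T=(0,\T)\times\M$, $L^pX=L^p(0,\T;X)$, $\|\cdot\|=\|\cdot\|_{L^2(\M)}$ and $\|\nabla g\|_\D^2=\mu\|\nabla_hg\|^2+\nu\|\pa_zg\|^2$. A \emph{cosine polynomial} is a finite linear combination of the functions $e^{ik\cdot x_h}\cos n\pi z$, and sine polynomials are defined likewise. The Neumann Laplacian on functions of mean zero is $\Delta_N$, and $\|Q\|_{-r}=\|(-\Delta_N)^{-r/2}Q\|$.

The definition of $Q$ in \eqref{slow}, and the first line of \eqref{P.inv}, are understood as
\begin{equation}\label{Qdef}
\langle Q,\psi\rangle=-\int_\M\big(\bu\cdot\nabla_h^\perp\psi+\theta_l\,\pa_z\psi\big)\qquad\text{for all }\psi\in H^1(\M).
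\end{equation}
By Lemma \ref{lem.inv} in the Appendix, \eqref{P.inv} has a unique solution. We call it the \emph{balanced state} of $(Q,M,q_r)$, with $w=0$ and $q=s+\sigma\theta$.

Initial data are \emph{admissible} if the following hold:
\begin{itemize}
\item $\bu_0,\delta w_0,\theta_0,q_0,q_{c0},q_{r0}\in L^2(\M)$;
\item $\bv_0$ is divergence-free and tangent to the boundary (for $\delta=0$ this means $\nabla_h\cdot\int_0^1\bu_0\,dz=0$);
\item $q_{c0},q_{r0}\ge0$, and $q_{r0},M_0\in L^\infty(\M)$.
\end{itemize}
The energy and the dissipation are
\begin{align*}
E&=\tfrac12\big(\|\bu\|^2+\delta^2\|w\|^2+\|\theta\|^2+\sigma^{-1}\|q\|^2\big),\\
\N&=\|\nabla\bu\|_\D^2+\delta^2\|\nabla w\|_\D^2+\|\nabla\theta\|_\D^2+\sigma^{-1}\|\nabla q\|_\D^2 .
\end{align*}

\begin{defn}\label{def.1}
A \emph{weak solution} of \eqref{eq.u}--\eqref{src}, \eqref{BC} has the following properties for every $\T>0$.
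\begin{itemize}
\item $\bu\in L^\infty L^2\cap L^2H^1$ and $\delta w,\theta,q,q_c,q_r\in L^\infty L^2\cap L^2H^1_0$, where $w=-\int_0^z\nabla_h\cdot\bu\,dz'$ vanishes at $z=1$.
\item $q_c,q_r\ge0$, and $q_r,M\in L^\infty(\M_\T)$.
\item The equations and initial conditions hold in the usual weak sense.
\item For almost every $t$,
\begin{equation}\label{energy}
E(t)+\int_0^t\N\,dt'+\frac1\sigma\int_0^t\!\!\int_\M\Big(\frac{C_{cd}\,q_cs^2+C_{cn}(s^+)^2}\tau+C_{ev}\,q_r^\beta(s^-)^2\Big)\le E(0).
\end{equation}
\end{itemize}
\end{defn}

The last integrand equals $(S_{cd}-S_{ev})s$, and smooth solutions satisfy \eqref{energy} with equality. Weak solutions exist for all admissible data (Proposition \ref{prop.ex}).

Let $\psi$ be a cosine polynomial. Test \eqref{eq.u} with $(\nabla_h^\perp\psi,0)$ and the equation for $\theta_l$ with $\pa_z\psi$. The singular terms add up to $\e^{-1}\int\bv\cdot\nabla\psi=0$, so that
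\begin{equation}\label{Qweak}
\frac d{dt}\langle Q,\psi\rangle=\langle Q,\D\psi\rangle-\int_\M\big(\bu\cdot(\bv\cdot\nabla)\nabla_h^\perp\psi+\theta_l\,\bv\cdot\nabla\pa_z\psi\big)+V\int_\M\pa_zq_r\,\pa_z\psi .
\end{equation}

\begin{defn}\label{def.2}
A \emph{weak solution of PQG} on $[0,\T]$ is a triple $(Q,M,q_r)$ with $M,q_r\in L^\infty(\M_\T)\cap L^2H^1_0$ and $q_r\ge0$, whose balanced state satisfies $\bu\in L^\infty L^2\cap L^2H^1$ and $\theta\in L^\infty L^2\cap L^2H^1_0$. Equations \eqref{P.M} and \eqref{P.r} hold weakly, \eqref{Qweak} holds with $\bv=(\bu,0)$, and the initial values are taken weakly.
\end{defn}

\begin{thm}[Global well-posedness of PQG]\label{thm.1}
Assume that
\begin{equation}\label{data}
Q_0\in L^2(\M),\quad\int_\M Q_0=0,\qquad M_0,q_{r0}\in H^1_0(\M)\cap L^\infty(\M),\quad q_{r0}\ge0 .
\end{equation}
Then PQG has exactly one global weak solution with these data. For every $\T>0$ it satisfies
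\[
Q\in L^\infty L^2\cap L^2H^1,\qquad M,q_r\in L^\infty H^1\cap L^2H^2,\qquad \bu,\theta,q_c\in L^\infty H^1 .
\]
On sets of data which are bounded in the norms of \eqref{data}, the solution depends Lipschitz continuously on the data in the norm $\|Q\|_{-2}+\|M\|+\|q_r\|$, uniformly on $[0,\T]$.
\end{thm}

For a solution of the scaled system, the usual balanced part of the flow is $(\nabla_h^\perp\Phi_b,0,\pa_z\Phi_b)$, where
\begin{equation}\label{Phib}
\Phi_b=\Delta_N^{-1}(\zeta+\pa_z\theta)=\Delta_N^{-1}\big(Q+\pa_z(q_c+q_r)\big).
\end{equation}

\begin{thm}[The PQG limit]\label{thm.2}
Fix admissible data whose slow variables $(Q_0,M_0,q_{r0})$ satisfy \eqref{data}. Let
\begin{equation}\label{regime}
\e\to0,\qquad\tau\to0,\qquad\e^2/\tau\to0 .
\end{equation}
Let $(\bv^\e,\theta^\e,q^\e,q_c^\e,q_r^\e)$ be any weak solutions with these data, and let $(\bu,\theta,q,q_c,q_r,\Phi,s)$ belong to the solution of Theorem \ref{thm.1}. Then the following hold for every $\T>0$.
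\begin{enumerate}
\item[(i)] $(q^\e,q_c^\e,q_r^\e,\nabla\Phi_b^\e)\to(q,q_c,q_r,\nabla\Phi)$ strongly, and $(\bu^\e,w^\e,\theta^\e)\wto(\bu,0,\theta)$ weakly, in $L^2(\M_\T)$.
\item[(ii)] The saturation deficit bounds the waves. For every bounded measurable $\phi\ge0$,
\[
\limsup\int_{\M_\T}\phi\,|\theta^\e-\theta|\le\frac2\sigma\int_{\M_\T}\phi\,s^- .
\]
In particular $\theta^\e\to\theta$ strongly in $L^2$ on the saturated set $\{s=0\}$, which contains the clouds.
\item[(iii)] Let $\delta\ne1$, and let $I\subset(0,\T)$ be an interval. Suppose that $s=0$ on $I\times\mathcal O$, where $\mathcal O$ is a nonempty open layer $\M'\times(z_1,z_2)$ or column $\mathcal O'\times(0,1)$. Then $\theta^\e\to\theta$ and $\bu^\e-\overline{\bu^\e}\to\bu$ strongly in $L^2(I\times\M)$. The bar denotes the horizontal mean.
\item[(iv)] If the data are the balanced state of $(Q_0,M_0,q_{r0})$, then $(\bu^\e,\theta^\e,q^\e)\to(\bu,\theta,q)$ strongly in $L^2H^1$.
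\end{enumerate}
\end{thm}

The hypotheses hold, for instance, for all admissible data with $\bu_0\in H^1$ and $\theta_0,q_0,q_{c0},q_{r0}\in H^1_0\cap L^\infty$. Such data may be supersaturated and may contain waves of any size. Part (iii) has no dry analogue. Although there is no dispersion, one cloud deck or one deep cloud removes the gravity waves from the whole domain.

\begin{thm}[Failure for very fast condensation]\label{thm.3}
There are smooth admissible data satisfying \eqref{data}, and a time $\T_1>0$, with the following property. The PQG solution has $q_r\equiv0$, but any weak solutions of the scaled system satisfy
\[
\liminf\|q_r^\e\|_{L^1(\M_{\T_1})}>0\qquad\text{as }\e\to0,\ \tau/\e^{9/2}\to0 .
\]
\end{thm}

We comment on the proofs. With instantaneous phase changes the fast dynamics is nonlinear, which obstructs the classical averaging method. Our starting point is the entropy production in \eqref{energy}, the analogue of the dissipation found by Frierson, Majda and Pauluis \cite{FMP}. It shows that $S_{cd}$ has size $\tau^{-1/2}$ rather than $\tau^{-1}$. Under \eqref{regime} condensation is therefore strong enough to enforce phase equilibrium, yet negligible over one wave period. The waves are then asymptotically \emph{linear}, and they decorrelate from the cloud water. A monotonicity argument turns this into strong convergence of $q_c$ and produces the nonlinear inversion. The quadratic wave terms are treated by compensated compactness, in the manner of Lions and Masmoudi \cite{LM}.

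For uniqueness, the jump at the cloud edge means that we only have a Lipschitz estimate for the inversion at the $L^2$ level. We therefore compare potential vorticities in $H^{-2}$. The non-Lipschitz evaporation term is handled as in \cite{HKLT1,HKLT}, by unknowns in which it cancels and by monotonicity.

\begin{rem}
A linear heuristic, not used below, explains the window \eqref{regime}. In a uniform cloud a gravity wave is damped at a rate of order $\min\{1/\tau,\tau/\e^2\}$, which tends to infinity exactly in that window. Damping of waves by a finite adjustment time is known in meteorology \cite{ENB}. The case $\tau\sim\e$ corresponds to adjustment times of hours, as in convective parameterizations.
\end{rem}

\begin{rem}
Compared with \cite{HKLT}, we use constant background gradients, a linearized saturation law, the conditions \eqref{BC}, and one diffusion operator for all unknowns. We do not treat the inviscid PQG system or the range $\e^{9/2}\lesssim\tau\lesssim\e^2$. We also leave open whether balanced data lead to PQG for every $\tau$. The coupling in Theorem \ref{thm.3} comes from autoconversion inside a cloud, and not from the phase boundaries studied in \cite{ZSS1}.
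\end{rem}

\section{The scaled system: existence and a priori estimates}\label{sec.est}

\begin{prop}\label{prop.est}
For all $\e,\tau\in(0,1]$, every weak solution with admissible data satisfies
\begin{gather}
\|(\bu,\delta w,\theta,q,q_c,q_r)\|_{L^\infty L^2\cap L^2H^1}+\|w\|_{L^2L^2}+\|(M,q_r)\|_{L^\infty(\M_\T)}\le C,\label{b1}\\
\int_{\M_\T}\big(q_cs^2+(s^+)^2\big)\le C\tau,\qquad\int_{\M_\T}\big(q_c|s|+s^+\big)\le C\tau^{1/2},\label{b2}\\
\|S_{cd}\|_{L^1(\M_\T)}\le C\tau^{-1/2},\qquad\|(S_{ev},S_{ac},S_{cr})\|_{L^\infty L^2}\le C.\label{b3}
\end{gather}
\end{prop}

\begin{proof}
The bounds on $\bu,\delta w,\theta,q$ and the first bound in \eqref{b2} follow from \eqref{energy}. Moreover $\|w\|\le\|\nabla_h\cdot\bu\|$.

Since $M$ is bounded and $\bv\in L^2L^2$, we have $\pa_tM\in L^2H^{-1}$, and we may test \eqref{eq.M} with $M$. The inequalities $0\le q_c,q_r\le M-q$ give
\[
\frac d{dt}\|M\|^2+c\|\nabla M\|^2\le C\|q_r\|^2\le C\big(\|M\|^2+\|q\|^2\big).
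\]
Thus $M$ is bounded in $L^\infty L^2\cap L^2H^1$, and $q_c,q_r$ are bounded in $L^\infty L^2$.

Next, $R\le Cq_c(1+q_r)$. Lemma \ref{lem.moser}, applied to \eqref{eq.qr} with drift $(\bu,w-V)$, bounds $q_r$ in $L^\infty(\M_\T)\cap L^2H^1$. The second bound in \eqref{b3} follows. The function $M-q_r$ solves an advection--diffusion equation with source $-R$, so the same lemma bounds it in $L^\infty(\M_\T)$. The identity $q_c=M-q-q_r$ completes \eqref{b1}.

The second bound in \eqref{b2} follows from the first by the Cauchy--Schwarz inequality. It implies the bound on $S_{cd}$.
\end{proof}

\begin{prop}\label{prop.ex}
For all $\e,\tau\in(0,1]$ and all admissible data there exists a global weak solution.
\end{prop}

\begin{proof}
Project the momentum equations onto divergence-free fields of degree at most $N$, with $\bu$ a cosine and $w$ a sine polynomial. In \eqref{src} replace $q_c,q_r$ by their positive parts and, as in \cite{HKLT}, replace $q_r^\beta$ by $q_r^+(q_r^++1/N)^{\beta-1}$. Approximate $\theta_0,M_0,q_{c0},q_{r0}$ in $L^2$ by smooth compactly supported functions, keeping the signs of $q_{c0},q_{r0}$ and the $L^\infty$ bounds of $M_0,q_{r0}$.

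The result is an ordinary differential equation coupled to semilinear heat equations, with locally Lipschitz nonlinearities of at most quadratic growth. It has a local solution whose scalar components are bounded and lie in $CH^1_0\cap L^2H^2$. The source of $q_c$ is nonnegative where $q_c\le0$, and similarly for $q_r$. Hence both stay nonnegative.

The energy identity holds, and the proof of Proposition \ref{prop.est} gives \eqref{b1} uniformly in $N$. By $\|g\|_{L^4}^4\le C\|g\|\|\nabla g\|^3$ and Gronwall's inequality, the $H^1$ norms cannot blow up for fixed $N$. So the approximate solutions are global.

By the Aubin--Lions lemma, a subsequence of $(\bu,\delta w,\theta,q,q_c,q_r)$ converges strongly in $L^2(\M_\T)$ for every $\T$, and $w$ converges weakly. This suffices to pass to the limit in all terms. Lower semicontinuity gives \eqref{energy}.
\end{proof}

\section{Passage to the limit}\label{sec.lim}

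\subsection{Linear waves}
Let $X_{k,n}$ be the space of $U=(\bu,w,\theta)$ with $\nabla\cdot\bv=0$, where $\bu$ is proportional to $e^{ik\cdot x_h}\cos n\pi z$ and $w,\theta$ are proportional to $e^{ik\cdot x_h}\sin n\pi z$. We use the scalar product
\[
(U,U')=\int_\M\big(\bu\cdot\overline{\bu'}+\delta^2w\overline{w'}+\theta\overline{\theta'}\big),
\]
in which the bar is the complex conjugate. On each $X_{k,n}$ the system
\begin{equation}\label{fast}
\pa_t\bu+\bu^\perp+\nabla_h\Phi=0,\qquad\delta^2\pa_tw+\pa_z\Phi=\theta,\qquad\pa_t\theta+w=0
\end{equation}
has the form $\pa_tU+\mathcal LU=0$, with $\mathcal L$ skew-adjoint. The kernel consists of the fields $(\nabla_h^\perp\psi,0,\pa_z\psi)$. Its orthogonal complement is characterized by $\zeta+\pa_z\theta=0$. The nonzero frequencies are
\begin{equation}\label{disp}
\pm1\quad(k=0),\qquad\qquad\pm\Big(\frac{|k|^2+n^2\pi^2}{\delta^2|k|^2+n^2\pi^2}\Big)^{1/2}\quad(k\ne0,\ n\ge1).
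\end{equation}
They are simple in each $X_{k,n}$. For $k\ne0$ the corresponding eigenvectors have $\theta\ne0$, since otherwise $w=0$ and $\zeta=0$, and hence $\bu=0$.

Let $e_j$ be orthonormal eigenvectors for all nonzero frequencies, with $\mathcal Le_j=i\lambda_je_j$. Then $U^\e=(\bu^\e,w^\e,\theta^\e)$ splits as
\[
U^\e=U_b^\e+U_w^\e,\qquad U_b^\e=(\nabla_h^\perp\Phi_b^\e,0,\pa_z\Phi_b^\e),\qquad U_w^\e=\sum_ja_j^\e(t)\,e_j .
\]
Let $P_N$ be the truncation to $|k|+n\le N$. By \eqref{b1}, applying $1-P_N$ to $\bu^\e$, $\theta^\e$, their balanced or wave parts, or $q_c^\e$, gives a function of size $O(1/N)$ in $L^2(\M_\T)$, uniformly in $\e$.

For a cosine polynomial $\psi$ define
\[
b_\psi(U,U')=-\int_\M\big(\bu'\cdot(\bv\cdot\nabla)\nabla_h^\perp\psi+\theta'\,\bv\cdot\nabla\pa_z\psi\big).
\]
The next lemma is the dry cancellation of \cite{EM,BMN}. We prove it by expanding Ertel's potential vorticity to second order.

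\begin{lemma}\label{lem.res}
If $\lambda_j+\lambda_l=0$, then $b_\psi(e_j,e_l)+b_\psi(e_l,e_j)=0$.
\end{lemma}

\begin{proof}
Let $U=e^{-i\lambda_jt}e_j+e^{-i\lambda_lt}e_l$. It solves \eqref{fast}, and $\zeta=-\pa_z\theta$. Integration by parts gives $b_\psi(U,U)=-\int\psi\,G$, where
\begin{align*}
G&=\nabla_h^\perp\cdot(\bv\cdot\nabla\bu)+\pa_z(\bv\cdot\nabla\theta)\\
&=\bv\cdot\nabla(\zeta+\pa_z\theta)+(\pa_z\theta-\zeta)\pa_zw+\nabla_h^\perp w\cdot\pa_z\bu+\pa_z\bu\cdot\nabla_h\theta .
\end{align*}
Put $\Xi=\pa_z\bu-\delta^2\nabla_hw$. By \eqref{fast}, $\pa_t\Xi=-\pa_z\bu^\perp-\nabla_h\theta$ and $\pa_t\theta=-w$. Therefore
\[
G=-\pa_t\big((\pa_z\theta)^2+\nabla_h^\perp\theta\cdot\Xi\big).
\]
So $b_\psi(U,U)$ has time average zero. That average equals $b_\psi(e_j,e_l)+b_\psi(e_l,e_j)$.
\end{proof}

\subsection{Oscillations in time}
Assume \eqref{regime}. We say that a family of absolutely continuous functions $a^\e$ \emph{has frequency} $\lambda$ if it is bounded in $L^\infty(0,\T)$ and
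\[
\e\dot a^\e+i\lambda a^\e\to0\quad\text{in }L^1(0,\T).
\]
Frequencies add under multiplication and change sign under conjugation. A family with nonzero frequency tends to zero weakly-$*$, because $\e\dot a^\e\to0$ in the sense of distributions.

Test \eqref{eq.u}--\eqref{eq.th} with $e_j$, and test \eqref{eq.qc} with a sine polynomial $\chi$. By Proposition \ref{prop.est},
\[
\|\e\dot a_j^\e+i\lambda_ja_j^\e\|_{L^1(0,\T)}\le C_j\,\e\tau^{-1/2},\qquad
\Big\|\e\frac d{dt}\int_\M q_c^\e\chi\Big\|_{L^1(0,\T)}\le C_\chi\,\e\tau^{-1/2}.
\]
Thus $a_j^\e$ has frequency $\lambda_j$, and each Fourier coefficient of $q_c^\e$ has frequency $0$. This is the only place where $\e^2/\tau\to0$ is used. Truncating by $P_N$, we conclude that
\begin{equation}\label{decor}
U_w^\e\wto0\quad\text{in }L^2(\M_\T),\qquad\int_{\M_\T}q_c^\e\,\theta_w^\e\to0 .
\end{equation}

\subsection{Identification of the limit}

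\begin{prop}\label{prop.lim}
Fix admissible data and assume \eqref{regime}. Every sequence of weak solutions has a subsequence which converges, in the sense of Theorem \ref{thm.2}(i), to a weak solution of PQG on $[0,\T]$ with data $(Q_0,M_0,q_{r0})$.
\end{prop}

\begin{proof}
\emph{Step 1: the slow variables.} Pass to a subsequence along which all quantities in \eqref{b1} converge weakly, and denote the limits without $\e$. The time derivatives of $M^\e$ and $q_r^\e$ are bounded in $L^2H^{-1}$. So these two functions converge strongly in $L^2(\M_\T)$.

The functions $Q^\e$ are bounded in $L^2(\M_\T)$. By \eqref{Qweak}, each coefficient $\langle Q^\e,\psi\rangle$ is bounded in $H^1(0,\T)$. Hence $\|Q^\e-Q\|_{-1}\to0$ in $L^2(0,\T)$. The initial values of all three variables pass to the limit.

By \eqref{decor}, the limit flow is $U=(\nabla_h^\perp\Phi,0,\pa_z\Phi)$, where $\Phi$ is the weak limit of $\Phi_b^\e$. Also $q_c\ge0$, and $s\le0$ by \eqref{b2}.

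\emph{Step 2: the cloud water.} The operator $\pa_z\Delta_N^{-1}\pa_z$ multiplies the sine mode $(k,n)$ by $n^2\pi^2/(|k|^2+n^2\pi^2)$. Hence
\[
\mathcal A=1+\sigma\,\pa_z\Delta_N^{-1}\pa_z
\]
is bounded and self-adjoint on $L^2$, with $\mathcal A\ge1$. By \eqref{slow} and \eqref{Phib},
\[
s^\e=F^\e-\mathcal Aq_c^\e-\sigma\theta_w^\e,\qquad F^\e=M^\e-q_r^\e-\sigma\pa_z\Delta_N^{-1}(Q^\e+\pa_zq_r^\e).
\]
By Step 1, $F^\e\to F$ strongly in $L^2(\M_\T)$, and so $s=F-\mathcal Aq_c$. Multiply the identity for $s^\e$ by $q_c^\e$ and integrate. The term with $s^\e$ tends to zero by \eqref{b2}, and the term with $\theta_w^\e$ tends to zero by \eqref{decor}. Therefore
\[
\int_{\M_\T}q_c^\e\,\mathcal Aq_c^\e\to\int_{\M_\T}Fq_c=\int_{\M_\T}q_c\,\mathcal Aq_c+\int_{\M_\T}sq_c .
\]
It follows that
\[
0\le\lim\int_{\M_\T}(q_c^\e-q_c)\,\mathcal A(q_c^\e-q_c)=\int_{\M_\T}sq_c\le0 .
\]
Thus $q_c^\e\to q_c$ strongly, and $sq_c=0$. Since $s+q_c=M-q_r-\sigma\theta$, this is the inversion \eqref{P.inv}. The strong convergence of $q^\e$ and $\nabla\Phi_b^\e$ now follows from \eqref{slow} and \eqref{Phib}.

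\emph{Step 3: the moisture equations.} The fluxes $\bv^\e M^\e$, $\bv^\e q_r^\e$ and $\bv^\e q_c^\e$ are products of a weakly and a strongly convergent factor. The terms $S_{ac}^\e$ and $S_{cr}^\e$ converge strongly. Finally, \eqref{b2} gives
\begin{equation}\label{sminus}
(s^\e)^-=(s^\e)^+-s^\e\wto-s=s^-\quad\text{in }L^2(\M_\T).
\end{equation}
Hence $S_{ev}^\e\wto C_{ev}q_r^\beta s^-$. This proves \eqref{P.M} and \eqref{P.r}.

\emph{Step 4: the potential vorticity.} In \eqref{Qweak} it remains to show that $b_\psi(U^\e,U^\e)\to b_\psi(U,U)$ in the sense of distributions in time.

Let $N_0$ be the degree of $\psi$, and let $N>2N_0$. In $b_\psi(U^\e,P_{N-N_0}U^\e)$ the velocity $\bv^\e$ is integrated against a polynomial of degree at most $N$ and of matching parity. So the first argument may be replaced by $P_NU^\e$. Since $|b_\psi(U,U')|\le C\|\bv\|\,\|(\bu',\theta')\|$, we get
\[
\big\|b_\psi(U^\e,U^\e)-b_\psi(P_NU^\e,P_NU^\e)\big\|_{L^1(0,\T)}\le C/N .
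\]
The same bound holds for $U$, so it suffices to treat fixed $N$.

Now $P_NU_b^\e\to P_NU$ strongly and $P_NU_w^\e\wto0$. The balanced--balanced term therefore converges, and the mixed terms tend to zero. The wave--wave term is the finite sum $\sum a_j^\e a_l^\e\,b_\psi(e_j,e_l)$. Its terms with $\lambda_j+\lambda_l\ne0$ have nonzero frequency and tend to zero weakly. The remaining terms cancel by Lemma \ref{lem.res}.
\end{proof}

\section{Global existence and uniqueness for the limit system}\label{sec.uni}

\begin{prop}\label{prop.reg}
Every weak solution of PQG whose data satisfy \eqref{data} has the regularity stated in Theorem \ref{thm.1}.
\end{prop}

\begin{proof}
\emph{Step 1: the potential vorticity.} We know that $Q\in L^2L^2$. Integrate by parts in \eqref{Qweak}, using $\nabla_h\cdot\bu=0$, $\theta_l\in H^1_0$ and $\pa_z\bu=\nabla_h^\perp\theta$. This gives
\[
\frac d{dt}\langle Q,\psi\rangle=\langle Q,\D\psi\rangle+\int_\M\big(Q\,\bu\cdot\nabla_h\psi+\theta_l\nabla_h^\perp\theta\cdot\nabla_h\psi+V\pa_zq_r\,\pa_z\psi\big).
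\]
For every Lipschitz function $g$ we have $\int g(\theta)\nabla_h^\perp\theta\cdot\nabla_h\psi=0$. We may therefore replace $\theta_l$ by
\[
\rho=\theta_l-\theta+(-\sigma\theta)^+=-q_r-(M-q_r-\sigma\theta)^++(-\sigma\theta)^+ .
\]
This function is bounded, since $|\rho|\le|M|+2q_r$.

Extend $Q$ and $\bu$ evenly in $z$. On the resulting three-dimensional torus,
\[
\pa_tQ+\nabla_h\cdot(\bu Q)-\D Q=-\nabla\cdot\mathbf F,
\]
where $\mathbf F\in L^2L^2$ is the extension of $(\rho\nabla_h^\perp\theta,V\pa_zq_r)$. Lemma \ref{lem.DL} gives $Q\in L^\infty L^2\cap L^2H^1$.

\emph{Step 2: the moisture.} The functions $\bu M$, $\bu q_r$, $q_r$ and $R$ lie in $L^\infty L^2$. Hence $(\pa_t-\D)M$ and $(\pa_t-\D)q_r$ lie in $L^\infty H^{-1}$. A nonpositive self-adjoint operator on a Hilbert space has maximal $L^p$ regularity for $1<p<\infty$ \cite{dS}. Applied in $H^{-1}$, this yields $M,q_r\in L^4H^1_0$. By Lemma \ref{lem.inv}(b), $\bu\in L^4H^1\subset L^4L^6$.

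Regard \eqref{P.M} and \eqref{P.r} as linear advection--diffusion equations with sources in $L^2L^2$. Since
\[
\|\bu\cdot\nabla_hg\|\le C\|\bu\|_{L^6}\|\nabla g\|^{1/2}\|g\|_{H^2}^{1/2},
\]
they have solutions in $L^\infty H^1_0\cap L^2H^2$. For such a drift, solutions are unique in $L^\infty L^2\cap L^2H^1_0$. So $M$ and $q_r$ have this regularity. A second use of Lemma \ref{lem.inv}(b) gives $\bu,\theta,q_c\in L^\infty H^1$.
\end{proof}

The bounds obtained here depend only on $\T$, the norms in \eqref{data}, and the norms in Definition \ref{def.2}.

\begin{proof}[Proof of Theorem \ref{thm.1}]
\textbf{(i) Existence.} The balanced state of $(Q_0,M_0,q_{r0})$ is an admissible datum. Apply Propositions \ref{prop.ex} and \ref{prop.lim} to it with $\tau=\e$. This gives a weak solution on each $[0,\T]$, obeying the bounds \eqref{b1}. It is regular by Proposition \ref{prop.reg}. By the uniqueness proved next, these solutions fit together.

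\textbf{(ii) Uniqueness and stability.} Take two weak solutions, indexed by $1$ and $2$, and denote differences by a tilde. Both are regular. By Lemma \ref{lem.inv}(a),
\[
\|(\tilde\bu,\tilde\theta_l,\tilde q_c,\tilde s)\|\le CZ,\qquad Z=\|\tilde Q\|_{-1}+\|\tilde M\|+\|\tilde q_r\| .
\]
By \eqref{Qweak}, $\|\pa_t\tilde Q\|_{-2}\in L^2(0,\T)$, so we may use $\psi=\Delta_N^{-2}\tilde Q$ as a test function. It satisfies
\[
\|\nabla^2\psi\|\le\|\tilde Q\|_{-2},\qquad\|\nabla^2\psi\|_{L^3}\le C\|\tilde Q\|_{-2}^{1/2}\|\tilde Q\|_{-1}^{1/2}.
\]
Since $\bu$ and $\theta_l$ are bounded in $L^\infty L^6$ for both solutions,
\[
\frac12\frac d{dt}\|\tilde Q\|_{-2}^2+c\|\tilde Q\|_{-1}^2\le CZ\,\|\tilde Q\|_{-2}^{1/2}\|\tilde Q\|_{-1}^{1/2}+C\|\tilde q_r\|\,\|\tilde Q\|_{-2}.
\]
Young's inequality gives
\begin{equation}\label{u1}
\frac d{dt}\|\tilde Q\|_{-2}^2+c\|\tilde Q\|_{-1}^2\le C\big(\|\tilde Q\|_{-2}^2+\|\tilde M\|^2+\|\tilde q_r\|^2\big).
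\end{equation}

Now test the moisture equations with $\tilde M$ and $\tilde q_r$. The transport terms are bounded by
\[
\Big|\int_\M M_2\,\tilde\bu\cdot\nabla_h\tilde M\Big|+\Big|\int_\M q_{r2}\,\tilde\bu\cdot\nabla_h\tilde q_r\Big|\le CZ\,\|\nabla(\tilde M,\tilde q_r)\| .
\]
Since $q_r\mapsto q_r^\beta$ is increasing and $q_{r2}$ is bounded,
\[
(R_1-R_2)\,\tilde q_r\le C\big(|\tilde q_c|+|\tilde s|\big)|\tilde q_r|+Cq_{c1}\,\tilde q_r^2 .
\]
Moreover $\int q_{c1}\tilde q_r^2\le C\|\tilde q_r\|^{1/2}\|\nabla\tilde q_r\|^{3/2}$. Absorbing the gradients into the dissipation, we find
\begin{equation}\label{u2}
\frac d{dt}\big(\|\tilde M\|^2+\|\tilde q_r\|^2\big)\le CZ^2 .
\end{equation}
Add a small multiple of \eqref{u2} to \eqref{u1}, so that the term $\|\tilde Q\|_{-1}^2$ is absorbed. Gronwall's inequality gives the Lipschitz estimate, and with it uniqueness.
\end{proof}

\section{Convergence and the fate of the waves}\label{sec.waves}

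\begin{proof}[Proof of Theorem \ref{thm.2}]
\textbf{(i)} By Proposition \ref{prop.lim} and Theorem \ref{thm.1}, every sequence has a subsequence converging to the same limit.

\textbf{(ii)} Put $g^\e=\theta-\theta^\e$. Then
\[
\sigma g^\e=s^\e-s+q-q^\e\le s^-+(s^\e)^++|q-q^\e| ,
\]
and the last two terms tend to zero in $L^2(\M_\T)$. The inequality in (ii) follows from $|g^\e|=2(g^\e)^+-g^\e$ and $g^\e\wto0$. Taking for $\phi$ the indicator of $\{s=0\}$ gives convergence in $L^1$ on this set. The bound in $L^{10/3}(\M_\T)$ implied by \eqref{b1} upgrades it to $L^2$.

\textbf{(iii)} By (i) and (ii), $\theta_w^\e\to0$ in $L^2(I\times\mathcal O)$. Fix $\lambda\ne0$, and let $\theta_\lambda^\e$ be the temperature component of $\sum_{\lambda_j=\lambda}a_j^\e e_j$. If $\lambda_j\ne\lambda_l$, then $a_j^\e$ times the conjugate of $a_l^\e$ has nonzero frequency. Truncating by $P_N$, we see that $\theta_\lambda^\e$ and $\theta_w^\e-\theta_\lambda^\e$ are asymptotically orthogonal in $L^2(I\times\mathcal O)$. Hence $\theta_\lambda^\e\to0$ in this space.

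Since $\delta\ne1$, the frequency in \eqref{disp} determines the ratio $|k|/n$. If $\mathcal O$ is a layer, we apply Parseval's identity in $x_h$, noting that each $k$ occurs in $\theta_\lambda^\e$ with at most one $n$. If $\mathcal O$ is a column, we apply it in $z$. Each $n$ then occurs with finitely many $k$, and the corresponding exponentials are linearly independent on $\mathcal O'$.

In both cases $a_j^\e\to0$ in $L^2(I)$ for every wave mode with $k\ne0$. The wave modes with $k=0$ make up the horizontal mean of $\bu^\e$. The uniform bound on the Fourier tails completes the proof of (iii).

\textbf{(iv)} We first show that the PQG solution satisfies
\begin{equation}\label{rev}
E(t)+\int_0^t\N\,dt'+\frac{C_{ev}}\sigma\int_0^t\!\!\int_\M q_r^\beta s^2\ge E(0).
\end{equation}
We use the convexity argument of \cite{AL}. For two balanced states, the convexity of $E$, \eqref{Qdef} and $s_1(q_{c2}-q_{c1})=s_1q_{c2}\le0$ give
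\[
E_2-E_1\ge-\langle Q_2-Q_1,\Phi_1\rangle+\frac1\sigma\int_\M\big(q_1(M_2-M_1)-s_1(q_{r2}-q_{r1})\big).
\]
Apply this at the times $t'$ and $t'+h$, divide by $h$, integrate over $t'\in(0,t)$, and let $h\to0$. The limit is justified as follows. The energy is continuous in time, by Lemma \ref{lem.inv}(a) and the regularity in Theorem \ref{thm.1}. The derivative $\pa_tQ$ is square integrable in the norm $\|\cdot\|_{-2}$, and $\Delta_N\Phi\in L^2L^2$. Finally $\pa_tM,\pa_tq_r\in L^2H^{-1}$ and $q,s\in L^2H^1_0$. We obtain
\[
E(t)-E(0)\ge\int_0^t\Big(-\langle\pa_tQ,\Phi\rangle+\frac1\sigma\langle\pa_tM,q\rangle-\frac1\sigma\langle\pa_tq_r,s\rangle\Big)dt'.
\]
Insert the three equations. Since $s=q-\sigma\theta$, the fall, transport and diffusion terms of $q_r$ cancel, and the integrand equals
\[
-\N-\frac1\sigma\int_\M\big(\mu\nabla_hs\cdot\nabla_hq_c+\nu\,\pa_zs\,\pa_zq_c+s\,\bu\cdot\nabla_hq_c+sR\big).
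\]
Now $q_c$ and $-s$ are the positive and negative parts of one $H^1$ function. So the first three terms under the integral vanish almost everywhere, and $sR=C_{ev}q_r^\beta s^2$. This proves \eqref{rev}.

For balanced data the initial energies in \eqref{energy} and \eqref{rev} agree. Drop the condensation term in \eqref{energy}, and integrate both inequalities over $t\in(0,2\T)$. Each of the three remaining terms is lower semicontinuous along the limit. For the evaporation term this follows from \eqref{sminus} and the strong convergence of $q_r^\e$. By \eqref{rev}, the upper limit of their sum is at most the sum for the PQG solution. Hence each term converges. Weak convergence together with convergence of the norms gives (iv).
\end{proof}

\section{Very fast condensation}\label{sec.fail}

\begin{proof}[Proof of Theorem \ref{thm.3}]
\emph{Step 1: the data.} Fix a wave vector $k\ne0$, and let $A=\frac45q_{ac}$. With $a>0$ to be chosen, take
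\begin{gather*}
\bu_0=-a\pi\frac k{|k|^2}\sin(k\cdot x_h)\cos\pi z,\qquad w_0=a\cos(k\cdot x_h)\sin\pi z,\\
\theta_0=q_0=q_{r0}=0,\qquad q_{c0}=A\sin\pi z .
\end{gather*}
Since $\zeta_0=0$, the PQG solution is $\Phi=0$, $q_r=0$ and $q_c=M=Ae^{-\nu\pi^2t}\sin\pi z$. It stays below the threshold $q_{ac}$.

\emph{Step 2: a saturated comparison flow.} Let $(\hat\bv,\hat\theta)$ solve \eqref{eq.u} together with
\[
\pa_t\hat\theta+\hat\bv\cdot\nabla\hat\theta+\frac{\hat w}{(1+\sigma)\e}=\D\hat\theta ,
\]
with the above data, and put $\hat q=\sigma\hat\theta$. Then \eqref{eq.th} and \eqref{eq.q} hold with $S_{cd}-S_{ev}$ replaced by
\[
\hat S=\frac{\sigma\hat w}{(1+\sigma)\e}.
\]

By reflection in $z$ this is a periodic problem. Its singular part has constant coefficients and is skew for the energy $\int(|\bu|^2+\delta^2w^2+(1+\sigma)\theta^2)$. The usual $H^6$ estimate therefore gives a smooth solution on an interval $[0,\T_1]$, with $\T_1$ and the $H^6$ bound independent of $\e$. For $\delta=0$ the extra derivative in $\hat w$ is absorbed by the viscosity.

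By Duhamel's formula, the solution differs by $O(t)$ in $H^4\subset C^1$ from the linear inviscid wave with the same data. Let $\lambda/\e$, with $\lambda>0$, be the frequency of that wave. Choose $a$ so that $\sigma a/((1+\sigma)\lambda)=\frac25q_{ac}$. Using the boundary conditions, we get
\begin{equation}\label{f1}
|\hat w|\le C\sin\pi z,\qquad\sigma\hat\theta=-\Big(\frac25q_{ac}\sin\frac{\lambda t}\e\cos(k\cdot x_h)+O(t)\Big)\sin\pi z .
\end{equation}

Next solve, with zero boundary values and with data $\hat Y=A\sin\pi z$, $\hat q_r=0$,
\[
(\pa_t+\hat\bv\cdot\nabla-\D)\hat Y=-\hat R,\qquad(\pa_t+\hat\bv\cdot\nabla-V\pa_z-\D)\hat q_r=\hat R .
\]
Here $\hat q_c=\hat Y-\sigma\hat\theta$ and $\hat R=C_{ac}(\hat q_c-q_{ac})^++C_{cr}\hat q_c^+\hat q_r$. By the maximum principle, after reducing $\T_1$, the solution is bounded uniformly in $\e$. Moreover $\hat q_r\ge0$ and $0\le\hat R\le C\hat q_c^+$.

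For large $K$ and $Kt\le A$, the function $(A+Kt)\sin\pi z$ is a supersolution for $\hat Y$, by \eqref{f1}. Hence $\hat R\le C\sin\pi z$. After increasing $K$, the function $(A-Kt)\sin\pi z$ is then a subsolution. Thus
\[
\hat q_c=q_{ac}\Big(\frac45+\frac25\sin\frac{\lambda t}\e\cos(k\cdot x_h)+O(t)\Big)\sin\pi z .
\]
Reduce $\T_1$ once more. Then $c\sin\pi z\le\hat q_c\le C$. In addition, $\hat q_c$ exceeds $q_{ac}$ by a fixed amount on a fixed fraction of the domain and of each wave period. Consequently
\[
\liminf_{\e\to0}\int_0^t\!\!\int_\M\hat R\sin\pi z\ge ct\qquad\text{for }t\le\T_1 .
\]
Test the equation for $\hat q_r$ with $\sin\pi z$ and integrate twice in time. This gives
\begin{equation}\label{f2}
\liminf_{\e\to0}\|\hat q_r\|_{L^1(\M_{\T_1})}>0 .
\end{equation}

\emph{Step 3: relative energy.} Put $\hat M=\hat Y+\hat q_r$. We drop the superscript $\e$, and denote by a tilde the difference between the weak solution and the comparison flow. Note that $s=\tilde q-\sigma\tilde\theta$ and $\tilde q_c=\tilde M-\tilde q-\tilde q_r$.

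Combine \eqref{energy} with the weak formulation, tested with the smooth functions $\hat\bv,\hat\theta,\hat q$. The terms of order $1/\e$ in \eqref{eq.u} and \eqref{eq.th} cancel. For almost every $t$,
\[
\tilde E(t)+\int_0^t\tilde\N\,dt'+\frac{C_{cd}}{\sigma\tau}\int_0^t\!\!\int_\M q_cs^2\le\frac1\sigma\int_0^t\!\!\int_\M\hat Ss+C\int_0^t\|\tilde\bv\|\,\tilde E^{1/2}dt' ,
\]
where $\tilde E$ and $\tilde\N$ are the energy and dissipation of the difference. Also $\|\tilde\bv\|^2\le C(\tilde E+\tilde\N)$. The functions $q_r,\hat q_r,\hat q_c,\hat M$ are uniformly bounded, and $S_{ev}\le C|s|$. As in the proof of \eqref{u2}, this gives
\[
\frac d{dt}\|(\tilde M,\tilde q_r)\|^2+c\|\nabla(\tilde M,\tilde q_r)\|^2\le C\big(\tilde E+\tilde\N+\|(\tilde M,\tilde q_r)\|^2\big).
\]
Set $\mathcal E=\tilde E+\|(\tilde M,\tilde q_r)\|^2$ and $\mathcal G=\tilde\N+\|\nabla(\tilde M,\tilde q_r)\|^2$.

It remains to estimate $\hat Ss$, which is bounded by $C\e^{-1}\hat q_c|s|$. On the set where $q_c\ge\hat q_c/2$,
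\[
|\hat Ss|\le\frac{C_{cd}}\tau q_cs^2+\frac{C\tau}{\e^2}.
\]
On the complement, the function $g=|\tilde q_c|+|s|$ satisfies $g\ge\hat q_c/2\ge c\sin\pi z$. The inequalities of H\"older, Hardy and Gagliardo--Nirenberg bound the contribution of this set by
\[
\frac C\e\int_\M g^2\Big(\frac g{\sin\pi z}\Big)^{4/5}\le\frac C\e\|g\|_{L^{10/3}}^2\|\nabla g\|^{4/5}\le\frac C\e\|g\|^{4/5}\|\nabla g\|^2\le\frac C\e\,\mathcal E^{2/5}\mathcal G .
\]
Adding a small multiple of the moisture estimate to the relative energy estimate, we arrive at
\[
\mathcal E(t)+\int_0^t\mathcal G\,dt'\le\mathcal I(t):=C\int_0^t\Big(\mathcal E+\frac\tau{\e^2}+\frac1\e\,\mathcal E^{2/5}\mathcal G\Big)dt'
\]
for almost every $t$. The function $\mathcal I$ is continuous and nondecreasing, with $\mathcal I(0)=0$. As long as $C\e^{-1}\mathcal I^{2/5}\le\frac12$, the last term contributes at most $\mathcal I/2$. Gronwall's inequality then gives $\mathcal I\le C\tau/\e^2$.

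Since $\e^{-1}(\tau/\e^2)^{2/5}=(\tau/\e^{9/2})^{2/5}\to0$, the smallness condition holds on all of $[0,\T_1]$ for small $\e$. Hence $q_r^\e-\hat q_r\to0$ in $L^\infty L^2$, and \eqref{f2} proves the theorem.
\end{proof}

\section{Appendix}

Part (a) of the first lemma adapts the solvability result of \cite{RSS} to our setting.

\begin{lemma}\label{lem.inv}
\textup{(a)} If $\|Q\|_{-1}<\infty$ and $M,q_r\in L^2$, then \eqref{P.inv} has a unique solution $\Phi\in H^1$ of mean zero. For two sets of data,
\[
\|(\nabla\tilde\Phi,\tilde\theta_l,\tilde q_c,\tilde s)\|\le C\big(\|\tilde Q\|_{-1}+\|\tilde M\|+\|\tilde q_r\|\big).
\]
\textup{(b)} If in addition $\bu\in H^1$ and $\theta,M,q_r\in H^1_0$, then
\[
\|(\bu,\theta,\theta_l,q_c)\|_{H^1}\le C\big(\|Q\|+\|\nabla M\|+\|\nabla q_r\|\big).
\]
\end{lemma}

\begin{proof}
(a) The map $\xi\mapsto\xi-q_r-(M-q_r-\sigma\xi)^+$ has slopes between $1$ and $1+\sigma$, and it is Lipschitz in $(M,q_r)$. So \eqref{Qdef} is an equation for a Lipschitz and strongly monotone operator on the functions of mean zero in $H^1$. This gives existence and uniqueness. Testing the difference of two equations with $\tilde\Phi$ gives the estimate.

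(b) Here $Q=\zeta+\pa_z\theta_l$, and Parseval's identity gives $\int\zeta\,\pa_z\theta_l=\int\nabla_h\theta\cdot\nabla_h\theta_l$. Hence
\[
\|Q\|^2=\|\zeta\|^2+\|\pa_z\theta_l\|^2+2\int_\M\nabla_h\theta\cdot\nabla_h\theta_l .
\]
Almost everywhere, $\nabla\theta_l=(1+\sigma\mathbf 1_{\{q_c>0\}})\nabla\theta+O(|\nabla M|+|\nabla q_r|)$. This bounds $\|\zeta\|$ and $\|\nabla\theta\|$. Finally $\|\nabla_h\bu\|=\|\zeta\|$ and $\pa_z\bu=\nabla_h^\perp\theta$, and $\bu$ has mean zero.
\end{proof}

\begin{lemma}\label{lem.moser}
Let $\mathbf b\in L^2L^2$ be divergence-free, and let $F\in L^2L^2$. Suppose that $g\in L^\infty(\M_\T)\cap L^2H^1_0$ solves $\pa_tg+\mathbf b\cdot\nabla g-\D g=F$, and that $F\operatorname{sgn}g\le a(1+|g|)$ with $a\ge0$. Then the norm of $g$ in $L^\infty(\M_\T)\cap L^2H^1$ is bounded in terms of $\T$, $\|a\|_{L^\infty L^2}$, $\|g(0)\|_{L^\infty}$ and $\|g\|_{L^\infty L^1}$, independently of $\mathbf b$.
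\end{lemma}

\begin{proof}
We use the iteration of Alikakos \cite{Al}. Let $p\ge2$ and $h=|g|^{p/2}$. When we test with $|g|^{p-2}g$, the drift disappears. By $\|h\|_{L^4}\le C\|\nabla h\|^{9/10}\|h\|_{L^1}^{1/10}$,
\[
\frac d{dt}\|h\|^2+c\|\nabla h\|^2\le p\int_\M a(1+2h^2)\le\frac c2\|\nabla h\|^2+Cp^{10}\big(1+\|h\|_{L^1}^2\big).
\]
The case $p=2$ gives the $L^2H^1$ bound. Put $K_p=\max\{1,\|g(0)\|_{L^\infty},\|g\|_{L^\infty L^p}\}$. Poincar\'e's inequality yields $K_p\le(Cp^{10})^{1/p}K_{p/2}$. The product of these factors over $p=2,4,8,\dots$ is finite.
\end{proof}

\begin{lemma}\label{lem.DL}
On a three-dimensional torus let $\mathbf b\in L^2H^1$ be divergence-free, let $\mathbf F\in L^2L^2$, and let $g_0\in L^2$. Then every solution $g\in L^2L^2$ of
\[
\pa_tg+\nabla\cdot(\mathbf bg)-\D g=\nabla\cdot\mathbf F,\qquad g(0)=g_0,
\]
belongs to $L^\infty L^2\cap L^2H^1$, with a bound independent of $\mathbf b$.
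\end{lemma}

\begin{proof}
Smoothing $\mathbf b$ and using the energy estimate produces a solution in that class. Its difference $f$ from $g$ lies in $L^2L^2$ and solves the homogeneous problem with zero data. The spatial mollification $f_\eta$ solves the same problem with a commutator $r_\eta$ as source. Since $\mathbf b\in L^2H^1$ and $f\in L^2L^2$, the lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives $r_\eta\to0$ in $L^1L^1$. The estimate $\|f_\eta(t)\|_{L^1}\le\|r_\eta\|_{L^1L^1}$ then shows that $f=0$.
\end{proof}

\end{document}
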